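\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\tikzset{over/.style={preaction={draw=white,line width=4pt}}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\matR}{\mathbb{R}}
\newcommand{\matQ}{\mathbb{Q}}
\newcommand{\matC}{\mathbb{C}}
\newcommand{\matD}{\mathbb{D}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\MCG}{{\rm Mod}}
\newcommand{\id}{{\rm id}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\red}{{\rm red}}

\title[A short proof of the Costantino--Martelli theorem]{A short proof of the Costantino--Martelli theorem on analytic families of mapping class group representations}
\author{Claude}
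\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Costantino and Martelli deformed the action of the mapping class group of a punctured surface on multicurves into an analytic family of representations, indexed by the closed unit disc. The hard step is a bound on the operator associated to a flip, which they extract from the explicit formula for the quantum $6j$-symbols.

We prove their theorem without evaluating any $6j$-symbol. A circle drawn around the diagonal of a quadrilateral acts on crossingless diagrams by a bidiagonal matrix, and the flip operator passes from the eigenvectors of one such matrix to those of another. Its boundedness and its value at the origin then follow from a geometric series.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a surface of negative Euler characteristic, obtained by removing a finite non-empty set from a closed, connected, oriented surface. We write $\calM$ for the set of isotopy classes of \emph{multicurves} in $\Sigma$, that is, of closed one-dimensional submanifolds with no contractible component. The empty multicurve and peripheral components are allowed. The mapping class group permutes the standard basis $\{\delta_\gamma\}$ of $\calH=\ell^2(\calM)$, and this gives the \emph{multicurve representation} $\rho_0$ of $\MCG(\Sigma)$. In \cite{CM} Costantino and Martelli placed $\rho_0$ in a family $\{\rho_A\}$, where $A$ ranges over the closure of the open unit disc $\matD$. This note gives a simpler proof of their main theorem.

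\subsection{The analytic family}
Let $S$ be the set of roots of unity $A$ with $A^4\neq 1$. We let $r(A)$ be the order of $A^4$ if $A\in S$, and put $r(A)=\infty$ otherwise. Fix an ideal triangulation $x$ of $\Sigma$. Let $\calM_r^x$ be the set of multicurves that can be drawn with at most $r-2$ arcs in each triangle, and let $\calH_r^x$ be the linear span of the corresponding vectors $\delta_\gamma$. This space has finite dimension if $r<\infty$, while $\check\calH=\calH^x_\infty$ is dense in $\calH$.

For $A\neq 0$ the Kauffman skein space of $\Sigma$, taken in its reduced version if $A\in S$, has a basis of normalized colored graphs indexed by $\calM^x_{r(A)}$. Writing the action of $\MCG(\Sigma)$ in this basis gives a representation
$$\rho_A\colon \MCG(\Sigma)\to \GL\big(\calH^x_{r(A)}\big).$$
The construction is carried out in full below. It produces the same operators as \cite{CM}, see Remark \ref{same:rem}.

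\begin{teo}[Costantino--Martelli] \label{main:teo}
The family $\{\rho_A\}_{A\in\overline\matD}$ has the following properties.
\begin{enumerate}
\item If $|A|<1$ then $\rho_A$ extends to a representation by bounded operators on $\calH$.
\item If $A\in\matR\cup i\matR$ then $\rho_A$ extends to a unitary representation on $\calH$. If $A=\pm\exp(\frac{i\pi}{2r})$ with $r\geqslant 2$ then $\rho_A$ is unitary on $\calH_r^x$.
\item For all $g\in\MCG(\Sigma)$ and $v,v'\in\calH$, the function $A\mapsto\langle\rho_A(g)v,v'\rangle$ is analytic on $\matD$.
\item If $v,v'\in\check\calH$, this function is defined and analytic on $\overline\matD\setminus F$ for some finite set $F\subset S$.
\end{enumerate}
\end{teo}

A function on $\overline\matD\setminus F$ is called analytic if near each point it is the restriction of a holomorphic function.

\subsection{A bidiagonal operator}
Every $\rho_A(g)$ is the product of $\rho_0(g)$ with finitely many operators associated to flips. Each flip operator is a direct sum of finite matrices of unbounded size. The difficulty is to bound these matrices uniformly when $A$ is complex, and to show that they tend to the identity as $A\to 0$.

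Their entries are renormalized quantum $6j$-symbols. The proof in \cite{CM} starts from Masbaum and Vogel's evaluation of the tetrahedron \cite{MV}, a sum depending on six colors. Following Frohman and Kania-Bartoszy\'nska \cite{FKB}, it locates the dominant summand and finds its order, a piecewise quadratic function of the colors. It then computes the leading coefficient and counts the entries of each order.

We factor the matrices instead. A flip takes place in a quadrilateral, and each of the two diagonals determines a basis of skeins there. The crossingless diagrams $D_0,\ldots,D_\ell$ form a third basis. The basis attached to a diagonal consists of eigenvectors for the operator $C$ that adds a circle around this diagonal, and the skein relation gives
$$CD_k=\lambda_kD_k+\mu_kD_{k-1}.$$
The eigenvector matrix of $C$ and its inverse are therefore triangular, and each of their entries is a single product. One reads off that the entry in position $(i,j)$ is $O(|A|^{2(j-i)})$, uniformly in the colors. This is the only estimate on flips that we need.

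We also define $\rho_A$ directly from the action on skeins, so there is no cocycle to be checked. The Biedenharn--Elliott identity and the description of the relations among flips are thus not used. The results we quote are the standard facts on diagrams, normal curves and Jones--Wenzl projectors stated in Section \ref{Kauffman:section}, and the connectedness of the flip graph.

\subsection{Relations with earlier work}
The family, its normalization and the splitting of a flip into finite blocks are due to Costantino and Martelli. So is the description by skeins, which they obtain after building the family with Valette's cocycle technique \cite{V}. The use of Euler's product to control quantum factorials comes from \cite{FKB, CM}.

The algebra behind our argument also has precedents. The crossingless diagrams form the dual canonical basis of Frenkel and Khovanov \cite{FK}, to whom we credit the idea of reaching the $6j$-symbols through this basis. The entries of our eigenvector matrix are coefficients of Jones--Wenzl projectors, which can be computed in other ways \cite{FK, Morr}. Lemma \ref{circle:lemma} is a Kauffman bracket form of Morton's expansion of an encircling loop in Murphy operators \cite{Mort}. It is well known that $6j$-symbols solve a tridiagonal eigenvalue problem, see for instance \cite{MP}, and the passage from tridiagonal to bidiagonal matrices is Terwilliger's split form of a Leonard pair \cite{T}. The cutting argument in Proposition \ref{reduced:prop} is the usual one for string-nets \cite{Ki}. Our contribution is to observe that the bidiagonal form yields the uniform bound, and with it Theorem \ref{main:teo}.

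The paper \cite{CM} goes on to study faithfulness, irreducible components and the relation with the $\SU(2)$-character variety. We do not revisit these topics.

\subsection{Structure of the paper}
Section \ref{Kauffman:section} fixes the notation. Section \ref{infinite:section} treats the parameters $A\notin S$, assuming the estimate stated in Proposition \ref{estimate:prop}. That estimate is proved in Section \ref{circle:section}. Section \ref{finite:section} deals with roots of unity and completes the proof of Theorem \ref{main:teo}.

\section{The Kauffman bracket} \label{Kauffman:section}
This section collects standard material, for which we refer to \cite[Chapters 13 and 14]{L} and \cite{KL}. Let $A\in\overline\matD$ be non-zero. We write
$$r=r(A),\qquad q=A^2,\qquad t=A^4,\qquad [n]=q^{n-1}+q^{n-3}+\dots+q^{1-n}.$$
Then $[n]\neq0$ for $0<n<r$, and $[r]=0$ when $r$ is finite.

\subsection{Skeins and projectors}
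Let $X$ be an oriented surface, possibly with marked points on its boundary. The \emph{skein space} $K_A(X)$ is spanned by the tangle diagrams in $X$ ending at the marked points, modulo isotopy and Kauffman's relations: a contractible circle without crossings equals $-q-q^{-1}$, and a crossing equals $A$ times one smoothing plus $A^{-1}$ times the other. If the overpassing strand is horizontal, the smoothing of weight $A$ is the one joining west to north and south to east. Skeins are invariant under framed isotopy in $X\times[0,1]$, and the crossingless diagrams without contractible circles form a basis \cite{P}. In particular $\calM$ is a basis of $K_A(\Sigma)$, and a skein in the sphere is a number, its \emph{evaluation}.

In a polygon, a \emph{return} is an arc without crossings that has both ends on the same side. Skeins in a rectangle are multiplied by stacking. We write $\sqcup$ for placing them side by side, and $1_n$ for $n$ vertical strands.

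For $n\leqslant r-1$ the \emph{Jones--Wenzl projector} $f_n$ is a skein of the form
\begin{equation} \label{JW:eqn}
f_n=1_n+(\text{a combination of diagrams with fewer than $n$ through strands})
\end{equation}
that vanishes when a return is attached to its top or bottom. It is idempotent and invariant under reflections. Its coefficients lie in $\matQ(q+q^{-1})$ and are regular wherever $[1]\cdots[n]\neq0$. Since returns are killed, every skein $z$ in a rectangle satisfies
\begin{equation} \label{Schur:eqn}
f_azf_b=0\quad\text{if } a\neq b,\qquad f_azf_a\in\matC f_a.
\end{equation}

A crossingless system of arcs without returns in a triangle has $i$, $j$ and $k$ arcs around the three corners. It is determined by the numbers $a=j+k$, $b=k+i$, $c=i+j$ of endpoints on the sides. Attaching $f_a,f_b,f_c$ to it gives the \emph{vertex} with colors $a,b,c$. Put $m=i+j+k$. The closure of $f_a$, and the union of a vertex with its mirror image, have evaluations
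\begin{equation} \label{theta:eqn}
\Delta_a=(-1)^a[a+1],\qquad
\theta_{abc}=(-1)^m\frac{[m+1]!\,[i]!\,[j]!\,[k]!}{[a]!\,[b]!\,[c]!},
\end{equation}
where $[n]!=[1]\cdots[n]$. With the notation $(t)_n=(1-t)\cdots(1-t^n)$, these rational functions become
\begin{equation} \label{theta2:eqn}
\Delta_a=(-q)^{-a}\,\frac{1-t^{a+1}}{1-t},\qquad
\theta_{abc}=(-q)^{-m}\,\frac{(t)_{m+1}(t)_i(t)_j(t)_k}{(t)_1(t)_a(t)_b(t)_c}.
\end{equation}

\subsection{Colored graphs} \label{graphs:subsection}
Let $x$ be an ideal triangulation. Every multicurve $\gamma$ has a \emph{normal form}, which meets the triangles in arcs without returns. By the bigon criterion \cite{FM} it realizes the minimal number $\gamma(e)$ of intersections with each edge $e$, and these \emph{colors} $\gamma(e)$ determine $\gamma$.

If all colors are at most $r-1$, let $Y^x_\gamma$ be the skein obtained by inserting $f_{\gamma(e)}$ into $\gamma$ along each edge $e$. By \eqref{JW:eqn},
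\begin{equation} \label{triangular:eqn}
Y^x_\gamma=\gamma+(\text{a combination of multicurves with smaller sum of colors}).
\end{equation}
For $\gamma\in\calM_r^x$ we set
$$N^x_\gamma=\frac{\prod_\tau\theta_\tau}{\prod_e\Delta_{\gamma(e)}},\qquad
\hat Y^x_\gamma=\frac{Y^x_\gamma}{\sqrt{N^x_\gamma}}.$$
Here $\tau$ runs over the triangles, and $\theta_\tau$ is colored by the sides of $\tau$.

We must choose the square root. The total number of arcs in the triangles equals $\sum_e\gamma(e)$. Hence the signs in \eqref{theta:eqn} cancel in $N^x_\gamma$, and so do the powers of $-q$ in \eqref{theta2:eqn}. This gives two descriptions:
\begin{itemize}
\item[(a)] $N^x_\gamma$ is a quotient of products of quantum integers $[n]$ with $0<n<r$;
\item[(b)] $N^x_\gamma$ is a quotient of products of polynomials $1+t+\dots+t^{n-1}$.
\end{itemize}
By (b), the function $N^x_\gamma$ has a unique holomorphic square root on $\matD$ with value $1$ at $A=0$. By (a), this root continues analytically across every $A\in\partial\matD$ for which $\gamma\in\calM^x_{r(A)}$. We always use this root.

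\section{The infinite-dimensional representations} \label{infinite:section}
In this section $A\in\overline\matD\setminus S$. We define $\rho_A$, factor the flip operators, and prove the first three parts of Theorem \ref{main:teo} for these values of $A$. One estimate is postponed to Section \ref{circle:section}.

\subsection{The representations}
Let $A\neq0$. By \eqref{triangular:eqn} the linear map
$$\Psi^x\colon\check\calH\to K_A(\Sigma),\qquad \delta_\gamma\mapsto\hat Y^x_\gamma$$
is an isomorphism. The group $\MCG(\Sigma)$ acts on diagrams, and so on $K_A(\Sigma)$.

\begin{defn} \label{rho:defn}
For $g\in\MCG(\Sigma)$ and ideal triangulations $x,y$ we put
$$\rho_A(g)=(\Psi^x)^{-1}\circ g\circ\Psi^x,\qquad c_A(y,x)=(\Psi^y)^{-1}\circ\Psi^x.$$
At $A=0$ we take the multicurve representation $\rho_0$ and put $c_0(y,x)=\id$.
\end{defn}

Clearly $\rho_A$ is a representation. From $g\hat Y^x_\gamma=\hat Y^{gx}_{g\gamma}$ we get
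\begin{equation} \label{rho:eqn}
\rho_A(g)=c_A(x,gx)\,\rho_0(g).
\end{equation}
A \emph{flip} removes an edge adjacent to two distinct triangles and inserts the other diagonal of the resulting quadrilateral. Any two ideal triangulations are joined by finitely many flips \cite{H}. So $c_A(x,gx)$ is a product of operators associated to flips, along a path that does not depend on $A$.

\subsection{Flips} \label{flips:subsection}
Let $x$ and $y$ differ by a flip in a quadrilateral $Q$. We treat $Q$ as an abstract disc, although some of its sides may be glued together in $\Sigma$. Partition $\calM$ into \emph{blocks}, putting two multicurves in the same block if they have the same colors on all edges common to $x$ and $y$.

Fix a block. Its members agree outside $Q$. Inside $Q$ they run over all crossingless systems of arcs without returns that have the given endpoints. Such a system consists of arcs around the four corners and of $h\geqslant0$ parallel arcs joining two opposite sides. The colors of the sides determine these $h$ arcs. They also determine the numbers of arcs at the corners, listed cyclically, up to a multiple of $(1,-1,1,-1)$.

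We can therefore list the block as $\gamma_0,\ldots,\gamma_\ell$, so that $\gamma_k$ has $k$ and $k+p$ arcs around the two ends of the diagonal of $x$, for a fixed $p\geqslant0$. See Fig.~\ref{Q:fig}. This diagonal has color
$$n_k=2k+p+h.$$
The same description holds for the diagonal of $y$, with the order of the list reversed.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}
\draw[gray] (-3,0)--(0,1.8)--(3,0)--(0,-1.8)--cycle;
\draw[gray,dashed] (-3,0)--(3,0);
\draw[thick] (-2.1,0.54) to[bend left=25] (-2.1,-0.54);
\draw[thick] (2.1,0.54) to[bend right=25] (2.1,-0.54);
\draw[thick] (-0.6,1.44) to[bend right=40] (0.6,1.44);
\draw[thick] (-0.6,-1.44) to[bend left=40] (0.6,-1.44);
\draw[thick] (-1.2,-1.08) to[out=50,in=270] (0,0) to[out=90,in=230] (1.2,1.08);
\node at (-1.75,0.25) {$k$};
\node at (-0.25,0.25) {$h$};
\node at (1.45,0.25) {$k+p$};
\end{tikzpicture}
\end{center}
\caption{The multicurve $\gamma_k$ in $Q$. Each thick line is a bundle of parallel arcs, and the diagonal of $x$ is dashed.}
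\label{Q:fig}
\end{figure}

Let $D_k\in K_A(Q)$ be $\gamma_k\cap Q$ with a projector attached to each of the four sides. By \eqref{JW:eqn} it equals $\gamma_k\cap Q$ plus diagrams with returns. Hence $D_0,\ldots,D_\ell$ is a basis of the space $W$ of all skeins in $Q$ that carry these four projectors.

Let $Y_k$ and $Y'_k$ be obtained from $D_k$ by inserting a fifth projector along the diagonal of $x$ and of $y$ respectively. Write
$$Y_j=\sum_iU_{ij}D_i,\qquad Y'_j=\sum_iU'_{ij}D_i.$$
Again by \eqref{JW:eqn}, the matrix $U$ is upper unitriangular and $U'$ is lower unitriangular. Since projectors are idempotent, gluing $Q$ back into the rest of the diagram sends $Y_k$ to $Y^x_{\gamma_k}$ and $Y'_k$ to $Y^y_{\gamma_k}$. Thus $c_A(y,x)$ is the orthogonal direct sum, over all blocks, of the matrices
\begin{equation} \label{M:eqn}
M=\diag\Big(\sqrt{N^y_{\gamma_k}}\Big)\,(U')^{-1}\,U\,\diag\Big(\sqrt{N^x_{\gamma_k}}\Big)^{-1}.
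\end{equation}

For $|A|<1$ consider the convergent product
$$E=\prod_{n\geqslant1}\big(1-|t|^n\big)^{-1},$$
which increases with $|A|$. Since $1-|t|^n\leqslant|1-t^n|\leqslant(1-|t|^n)^{-1}$, every finite set $I$ of positive integers satisfies
\begin{equation} \label{Euler:eqn}
E^{-1}\leqslant\prod_{n\in I}|1-t^n|\leqslant E.
\end{equation}
Here is the estimate that we prove in Section \ref{circle:section}. All norms are $\ell^2$ operator norms.

\begin{prop} \label{estimate:prop}
If $0<|A|<1$ then in every block
$$\big\|U^{\pm1}-\id\big\|\leqslant\frac{E^4|q|}{1-|q|},$$
and the same inequality holds for $U'$.
\end{prop}

\subsection{Bounded and unitary representations}
We first record what this says about one block.

\begin{lemma} \label{bounded:lemma}
The matrix $M$ extends holomorphically to $\matD$ with $M(0)=\id$, and
$$\|M\|\leqslant\frac{E^{26}}{(1-|q|)^2}.$$
\end{lemma}
\begin{proof}
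The four factors in \eqref{M:eqn} are holomorphic on $\matD\setminus\{0\}$. They tend to the identity as $A\to0$, by Proposition \ref{estimate:prop} and our choice of square roots. This proves the first claim.

The two middle factors have norm at most $E^4/(1-|q|)$. Write the two outer factors using \eqref{theta2:eqn}, and recall that no power of $-q$ survives. The triangles and edges common to $x$ and $y$ contribute the same scalar to both, and it cancels from $M$. What remains of each $N^x_{\gamma_k}$ or $N^y_{\gamma_k}$ comes from two triangles and one edge, so it is a quotient involving $8+8+2=18$ products as in \eqref{Euler:eqn}. After this cancellation each outer factor has norm at most $E^9$.
\end{proof}

\begin{lemma} \label{unitary:lemma}
If $q+q^{-1}$ is real and the numbers $N^x_{\gamma_k}$, $N^y_{\gamma_k}$ are positive, then $M$ is a real orthogonal matrix.
\end{lemma}
\begin{proof}
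Gluing one crossingless diagram in $Q$ to the mirror image of another gives a diagram in the sphere. Its evaluation defines a bilinear form $(\cdot,\cdot)$ on $W$. Let $\tau,\tau'$ be the triangles of $x$ in $Q$. In $(Y_k,Y_l)$ the two copies of $\tau$ form a skein between $f_{n_k}$ and $f_{n_l}$. By \eqref{Schur:eqn} it vanishes if $k\neq l$. If $k=l$ it is a multiple of $f_{n_k}$, and closing it up shows that the multiple is $\theta_\tau/\Delta_{n_k}$. Therefore
\begin{equation} \label{orthogonal:eqn}
(Y_k,Y_l)=\delta_{kl}\,\theta_\tau\theta_{\tau'}/\Delta_{n_k}=\delta_{kl}\,N^x_{\gamma_k}/\kappa,
\end{equation}
where $\kappa\neq0$ is the contribution to $N^x_{\gamma_k}$ of the triangles and edges common to $x$ and $y$. Likewise $(Y'_k,Y'_l)=\delta_{kl}N^y_{\gamma_k}/\kappa$. So $M$ is the transition matrix between two orthonormal bases for the form $\kappa\,(\cdot,\cdot)$, and $M^{\mathsf T}M=\id$. Its entries
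$$M_{ij}=\frac{\kappa\,(Y_j,Y'_i)}{\sqrt{N^x_{\gamma_j}}\sqrt{N^y_{\gamma_i}}}$$
are real, because the numerator is the value of an element of $\matQ(q+q^{-1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:teo}-(1), (2), (3) for $A\notin S$]
Suppose that $x$ and $gx$ are joined by $d$ flips. The bound in Lemma \ref{bounded:lemma} is the same for all blocks, so \eqref{rho:eqn} gives
\begin{equation} \label{norm:eqn}
\|\rho_A(g)\|\leqslant\left(\frac{E^{26}}{(1-|A|^2)^2}\right)^d\qquad\text{for } |A|<1.
\end{equation}
This proves (1).

If $A\neq 0$ is real or imaginary then $q$ is real and $t>0$. Lemma \ref{unitary:lemma} applies to all blocks, by Section \ref{graphs:subsection}-(b). Hence $\rho_A(g)$ is a bijective isometry of $\check\calH$, as is $\rho_0(g)$. This proves the first half of (2).

If $v,v'\in\check\calH$ then $\langle\rho_A(g)v,v'\rangle$ is a polynomial in the entries of finitely many matrices $M$, so it is holomorphic on $\matD$. Arbitrary vectors $v,v'\in\calH$ are limits of vectors in $\check\calH$. By \eqref{norm:eqn} the corresponding matrix coefficients converge uniformly on compact subsets of $\matD$, and (3) follows.
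\end{proof}

\section{The encircling operator and its properties} \label{circle:section}
We now prove Proposition \ref{estimate:prop}. We expand a circle that surrounds $n$ strands, deduce that it acts on $W$ by a bidiagonal matrix, and solve for the eigenvectors. Throughout the section $0<|A|<1$.

\subsection{A circle around $n$ strands}
Figure \ref{circle:fig} shows three kinds of tangles with $n$ top and $n$ bottom endpoints. In each of them an upper horizontal arc passes over the vertical strands that it meets, and a lower one passes under them.
\begin{itemize}
\item In $C_n$ the two arcs form a circle around all $n$ strands.
\item In $J_n$ they belong to the first strand, which goes around the other $n-1$.
\item In $T_{ij}$, for $i<j$, the upper arc joins the top points $i$ and $j$, and the lower arc joins the bottom points $i$ and $j$. The other strands are vertical.
\end{itemize}

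\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[thick]
\begin{scope}
\draw (-1.3,0) arc (180:360:1.3 and 0.4);
\foreach \x in {-0.75,-0.25,0.25,0.75} \draw[over] (\x,-0.9)--(\x,0.9);
\draw[over] (-1.3,0) arc (180:0:1.3 and 0.4);
\node at (0,-1.3) {$C_4$};
\end{scope}
\begin{scope}[xshift=3.6cm]
\draw (-0.75,-0.9)--(-0.75,-0.6) arc (180:90:0.25) -- (0.95,-0.35) arc (-90:0:0.35);
\foreach \x in {-0.25,0.25,0.75} \draw[over] (\x,-0.9)--(\x,0.9);
\draw[over] (-0.75,0.9)--(-0.75,0.6) arc (180:270:0.25) -- (0.95,0.35) arc (90:0:0.35);
\node at (0,-1.3) {$J_4$};
\end{scope}
\begin{scope}[xshift=7.2cm]
\draw (-0.75,-0.9)--(-0.75,-0.6) arc (180:90:0.25) -- (0.5,-0.35) arc (90:0:0.25) -- (0.75,-0.9);
\foreach \x in {-0.25,0.25} \draw[over] (\x,-0.9)--(\x,0.9);
\draw[over] (-0.75,0.9)--(-0.75,0.6) arc (180:270:0.25) -- (0.5,0.35) arc (270:360:0.25) -- (0.75,0.9);
\node at (0,-1.3) {$T_{14}$};
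\end{scope}
\end{tikzpicture}
\end{center}
\caption{Opening the circle, first on the left and then on the right.}
\label{circle:fig}
\end{figure}

\begin{lemma} \label{circle:lemma}
We have
$$C_n=-(q^{n+1}+q^{-n-1})\,1_n-(q-q^{-1})^2\sum_{1\leqslant i<j\leqslant n}q^{i+j-n-1}\,T_{ij}.$$
\end{lemma}
\begin{proof}
Smooth the two crossings on the first strand of $C_n$. One of the four states has weight $q$ and frees this strand from the circle. The other three give $J_n$, with total coefficient $1+1+q^{-1}(-q-q^{-1})=1-q^{-2}$. The mirror computation applies to the last strand of $J_n$. Thus
$$C_n=q\,(1_1\sqcup C_{n-1})+(1-q^{-2})J_n,\qquad
J_n=q^{-1}(J_{n-1}\sqcup1_1)+(1-q^2)T_{1n}.$$
Iterate down to $C_0=-q-q^{-1}$ and $J_1=1_1$. The tangle $T_{ij}$ appears after freeing $i-1$ strands on the left and $n-j$ on the right, so its coefficient is $(1-q^{-2})(1-q^2)q^{(i-1)-(n-j)}$. The coefficient of $1_n$ is $q^nC_0+(1-q^{-2})[n]=-q^{n+1}-q^{-n-1}$.
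\end{proof}

\subsection{The bidiagonal form}
Fix a block, with the notation of Section \ref{flips:subsection}, and let $e\subset Q$ be the diagonal of $x$. The boundary of the disc $e\times[0,1]$ lies in the boundary of the ball $Q\times[0,1]$. Adding this circle to a skein therefore defines a linear operator $C\colon W\to W$. On a diagram that crosses $e$ in $n$ points, it inserts $C_n$ along $e$.

\begin{lemma} \label{bidiagonal:lemma}
We have
$$CY_k=\lambda_kY_k,\qquad CD_k=\lambda_kD_k+\mu_kD_{k-1},$$
where $D_{-1}=0$ and
$$\lambda_k=-(q^{n_k+1}+q^{-n_k-1}),\qquad \mu_k=-(q-q^{-1})^2\,[k]\,[k+p].$$
\end{lemma}
\begin{proof}
Put $n=n_k$. Each $T_{ij}$ factors through $n-2$ strands, so it is killed by $f_n$. The first equality then follows from Lemma \ref{circle:lemma}.

For the second, draw $e$ horizontally as in Fig.~\ref{Q:fig}, and number from left to right the $n$ strands of $D_k$ that cross it. The first $s$ of them go up to the upper left projector, and the others to the upper right one. The first $u$ go down to the lower left projector, and the others to the lower right one. The numbers $\min(s,u)$ and $n-\max(s,u)$ count the arcs around the two ends of $e$, so they are $k$ and $k+p$ in some order.

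Insert $T_{ij}$ along $e$ and smooth the crossings of its upper arc. Each of the strands $i,\ldots,j$ coming from the top now turns either east or west. Strand $i$ turns east and strand $j$ turns west. A strand in between contributes $A^{-1}$ if it turns east and $A$ if it turns west. Whenever strand $l$ turns east and strand $l+1$ turns west, the two are joined, and a projector kills the term unless $l=s$. So nothing survives unless $i\leqslant s<j$. In that case one state is left: the strands $i,\ldots,s$ turn east and the others turn west. Its weight is
$$A^{(j-1-s)-(s-i)}=A^{i+j-2s-1}.$$
On the lower arc, a strand coming from the bottom also contributes $A^{-1}$ if it turns east and $A$ if it turns west. So the same analysis applies with $u$ in place of $s$.

In the surviving diagram, strands $s,s+1$ are joined above $e$, strands $u,u+1$ are joined below $e$, and $n-2$ disjoint strands cross $e$. This is $D_{k-1}$. Hence inserting $T_{ij}$ gives $q^{i+j-s-u-1}D_{k-1}$ if $i\leqslant\min(s,u)$ and $j>\max(s,u)$, and gives zero otherwise. We conclude by Lemma \ref{circle:lemma}, because
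\[
\sum_{i=1}^{\min(s,u)}\ \sum_{j=\max(s,u)+1}^{n}q^{2i+2j-n-s-u-2}=[\min(s,u)]\,[n-\max(s,u)]=[k]\,[k+p]. \qedhere
\]
\end{proof}

\subsection{Estimates}
It remains to solve two recursions of first order.

\begin{proof}[Proof of Proposition \ref{estimate:prop}]
By symmetry it suffices to treat $U$. For $a<b$ we have
\begin{align*}
\lambda_b-\lambda_a&=-q^{-2b-p-h-1}\,(1-t^{b-a})(1-t^{a+b+p+h+1})\neq0,\\
\mu_k&=-q^{-2k-p}\,(1-t^k)(1-t^{k+p}),
\end{align*}
and so
\begin{equation} \label{ratio:eqn}
\frac{\mu_k}{\lambda_b-\lambda_a}=q^{2(b-k)+h+1}\,\frac{(1-t^k)(1-t^{k+p})}{(1-t^{b-a})(1-t^{a+b+p+h+1})}.
\end{equation}
Write $C$ in the basis $\{D_k\}$, and put $V=U^{-1}$ and $\Lambda=\diag(\lambda_k)$. Lemma \ref{bidiagonal:lemma} gives $CU=U\Lambda$ and $VC=\Lambda V$. For $i<j$ these equations read
$$(\lambda_j-\lambda_i)\,U_{ij}=\mu_{i+1}U_{i+1,j},\qquad
(\lambda_j-\lambda_i)\,V_{ij}=-\mu_jV_{i,j-1}.$$
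Both matrices are upper unitriangular, hence
$$U_{ij}=\prod_{k=i+1}^j\frac{\mu_k}{\lambda_j-\lambda_{k-1}},\qquad
V_{ij}=\prod_{k=i+1}^j\frac{-\mu_k}{\lambda_k-\lambda_i}.$$
Substitute \eqref{ratio:eqn} into either product. We always have $b\geqslant k$, so each of the $j-i$ powers of $q$ has exponent at least $1$. As $k$ varies, each of the four exponents of $t$ runs through distinct positive integers. Applying \eqref{Euler:eqn} four times we get
$$|U_{ij}|\leqslant E^4|q|^{j-i},\qquad |V_{ij}|\leqslant E^4|q|^{j-i}.$$
The norm of a matrix supported on a single superdiagonal is the largest modulus of its entries. Summing over the superdiagonals gives $\|U^{\pm1}-\id\|\leqslant E^4\sum_{d\geqslant1}|q|^d$.
\end{proof}

\begin{rem}
If the four sides of $Q$ have color $1$, then $\ell=1$ and $p=h=0$. With $z=1/[2]$ and $w=\sqrt{1-z^2}$, the factorization \eqref{M:eqn} becomes
$$M=\begin{pmatrix}w&0\\0&1\end{pmatrix}
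\begin{pmatrix}1&0\\-z&1\end{pmatrix}
\begin{pmatrix}1&z\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\0&w^{-1}\end{pmatrix}
=\begin{pmatrix}w&z\\-z&w\end{pmatrix}.$$
This is the rotation from which Valette's cocycle on a tree is built \cite{V}.
\end{rem}

\section{Finite representations at roots of unity} \label{finite:section}
We now define $\rho_A$ for $A\in S$ and prove the remaining statements of Theorem \ref{main:teo}. No further estimate is needed.

\subsection{Construction of the representations}
Let $A\in S$ and $r=r(A)$. As in \cite{CM}, where the definition is attributed to Roberts, the \emph{reduced} skein space $K_A^\red(X)$ is the quotient of $K_A(X)$ by all skeins that contain, inside a disc, either the projector $f_{r-1}$ or a vertex with colors $a,b,c\leqslant r-1$ and $a+b+c\geqslant2r-2$.

Since projectors kill returns, such a skein in the sphere is a multiple of $\Delta_{r-1}$ or of $\theta_{abc}$. Both vanish by \eqref{theta:eqn}. Evaluation in the sphere is thus well defined on reduced skeins.

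The next fact is well known. We give a proof that covers every $A\in S$, since the literature often assumes that $A$ has order $4r$.

\begin{prop} \label{reduced:prop}
The skeins $Y^x_\gamma$ with $\gamma\in\calM^x_r$ form a basis of $K_A^\red(\Sigma)$.
\end{prop}
\begin{proof}
Let $\gamma\notin\calM_r^x$. If some edge has color at least $r-1$, insert $f_{r-1}$ on $r-1$ adjacent strands that cross it. Otherwise form $Y^x_\gamma$, which contains a killed vertex. In both cases we get the zero skein, and \eqref{JW:eqn} expresses $\gamma$ through multicurves with smaller sum of colors. Together with \eqref{triangular:eqn}, this shows by induction that the given skeins span.

To prove independence we construct dual functionals. In the reduced skein space of a rectangle choose, for each $n$, a finite decomposition
$$1_n=\sum_\alpha u_\alpha v_\alpha,\qquad u_\alpha=u_\alpha f_{c(\alpha)},\quad v_\alpha=f_{c(\alpha)}v_\alpha,\quad c(\alpha)\leqslant r-2.$$
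It exists by induction on $n$. Indeed, modulo diagrams that factor through fewer strands, $1_n$ equals $f_nf_n$ if $n\leqslant r-2$, and equals $f_{r-1}\sqcup1_{n-r+1}=0$ otherwise. In the first case we obtain a decomposition whose only term with $c(\alpha)=n$ is $f_nf_n$.

Let $z$ be a skein in the rectangle with $z=1_{n'}z1_n$, and let $\sum_\beta u_\beta v_\beta$ be the decomposition of $1_{n'}$. By \eqref{Schur:eqn}, the skein $v_\beta zu_\alpha$ is zero if $c(\alpha)\neq c(\beta)$, and is a scalar $z_{\beta\alpha}$ times $f_{c(\alpha)}$ otherwise. So for each $c$ we have, with tensor products taken over $\matC$,
\begin{equation} \label{slide:eqn}
\sum_{c(\alpha)=c}zu_\alpha\otimes v_\alpha
=\sum_{c(\alpha)=c(\beta)=c}z_{\beta\alpha}\,u_\beta\otimes v_\alpha
=\sum_{c(\beta)=c}u_\beta\otimes v_\beta z.
\end{equation}

Now fix $\gamma\in\calM_r^x$ and co-orient the edges of $x$. Given a diagram $D$ transverse to the edges, cut it along each edge $e$ and insert $\sum_{c(\alpha)=\gamma(e)}u_\alpha\otimes v_\alpha$ there, with one factor on each side of $e$. Close the skein in each triangle $\tau$ with the mirror image of the vertex that $\gamma$ determines in $\tau$. Multiply the resulting evaluations over all triangles, sum over the indices $\alpha$, and call the result $\varphi_\gamma(D)$.

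By \eqref{slide:eqn} this number does not change when a piece of $D$ slides across an edge, so it is an isotopy invariant. Each relation defining $K_A^\red(\Sigma)$ takes place in a disc, which can be moved into a triangle. Hence $\varphi_\gamma$ is a linear functional on $K_A^\red(\Sigma)$. Finally, for $\gamma'\in\calM_r^x$, equation \eqref{Schur:eqn} gives $\varphi_\gamma(Y^x_{\gamma'})=0$ if $\gamma'\neq\gamma$, while $\varphi_\gamma(Y^x_\gamma)=\prod_\tau\theta_\tau\neq0$.
\end{proof}

The assignment $\delta_\gamma\mapsto\hat Y^x_\gamma$ is therefore an isomorphism $\Psi^x\colon\calH^x_r\to K_A^\red(\Sigma)$. The formulas of Definition \ref{rho:defn} give a representation $\rho_A$ on $\calH_r^x$ and isomorphisms $c_A(y,x)\colon\calH^x_r\to\calH^y_r$. Equation \eqref{rho:eqn} still holds.

\subsection{Unitarity}
Let $x$ and $y$ differ by a flip, and take a block that meets $\calM^x_r\cup\calM^y_r$. The sides of $Q$ have colors at most $r-2$, so the skeins $D_k$ are defined. Let $W^\red$ be their span in $K_A^\red(Q)$.

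The spanning argument of Proposition \ref{reduced:prop}, applied to the diagonal, shows that $W^\red$ is spanned by the $Y_k$ with $\gamma_k\in\calM_r^x$. These skeins satisfy \eqref{orthogonal:eqn} with $N^x_{\gamma_k}\neq0$, so they form a basis. The same holds for the $Y'_k$ with $\gamma_k\in\calM^y_r$. As before, $c_A(y,x)$ is the direct sum of the transition matrices $M$ between the normalized bases, and the proof of Lemma \ref{unitary:lemma} applies to them unchanged.

\begin{proof}[End of the proof of Theorem \ref{main:teo}-(2)]
If $A=\pm\exp(\frac{i\pi}{2r})$ then $q+q^{-1}$ is real, and $[n]=\sin(n\pi/r)/\sin(\pi/r)$ is positive for $0<n<r$. By Section \ref{graphs:subsection}-(a), the hypotheses of Lemma \ref{unitary:lemma} hold. Every flip operator is thus an isometry, and so is $\rho_A(g)$ by \eqref{rho:eqn}.
\end{proof}

\begin{rem} \label{same:rem}
In \cite{CM} the quantum $6j$-symbols are defined as the coefficients of the $Y_j$ in the basis $\{Y'_i\}$ of $W$, or of $W^\red$ if $A\in S$. Their renormalization multiplies these coefficients by $\sqrt{N^y_{\gamma_i}}\big/\sqrt{N^x_{\gamma_j}}$, with the branch that equals $1$ at $A=0$. The renormalized symbols are therefore the entries of $M$. Since \cite{CM} defines $\rho_A$ from these entries by \eqref{rho:eqn}, the two families coincide.
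\end{rem}

\subsection{Analytic convergence}
The last statement holds because a given block is affected by only finitely many roots of unity.

\begin{proof}[Proof of Theorem \ref{main:teo}-(4)]
Consider one flip from $x$ to $y$ and one block. For $r$ large the block is contained in $\calM^x_r\cap\calM^y_r$. Hence it is contained in $\calM^x_{r(A)}\cap\calM^y_{r(A)}$ for all $A\in\overline\matD$ outside a finite set $F\subset S$.

For every non-zero $A\in\overline\matD\setminus F$, including the roots of unity, all the skeins $D_k,Y_k,Y'_k$ are defined. The matrices $U$ and $U'$ are obtained by expanding projectors, so they are given by fixed rational functions of $A$ that are regular at these points. They are unitriangular, so the same is true of their inverses. Thus $c_A(y,x)$ acts on the block by the single formula \eqref{M:eqn}. The square roots in that formula are analytic on $\overline\matD\setminus F$ by Section \ref{graphs:subsection}, and Lemma \ref{bounded:lemma} covers $A=0$. It follows that $M$ is analytic on $\overline\matD\setminus F$.

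Now let $v,v'\in\check\calH$, and compute $\rho_A(g)v$ from \eqref{rho:eqn} along a fixed path of flips. Blocks are finite, so the computation involves only a finite collection of blocks, which does not depend on $A$. Let $F$ be the union of their exceptional sets and of the finitely many $A\in S$ for which $v$ or $v'$ is not in $\calH^x_{r(A)}$. On $\overline\matD\setminus F$ the coefficient $\langle\rho_A(g)v,v'\rangle$ is defined, and it is a fixed polynomial in the entries of the corresponding matrices $M$. It is therefore analytic.
\end{proof}

\end{document}
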